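\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Whitney categories and the Tangle Hypothesis with normal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wcat}[1]{\mathsf{#1}}
\newcommand{\prestrat}[1]{\mathsf{Prestrat}_{#1}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\thom}[1]{\mathbb{M}{#1}}
\newcommand{\rep}[1]{\mathsf{Rep}(#1)}
\newcommand{\tang}[1]{n\mathsf{Tang}^{#1}_{k}}
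\newcommand{\ev}[1]{\langle #1\rangle_{\eps}}

\begin{document}

\maketitle

\section{Introduction}
\label{introduction}

We extend the Tangle Hypothesis for Whitney categories from framed tangles to tangles with normal structure, and we decide exactly when the extension proposed by Smyth and Woolf is true. Whitney categories were introduced in \cite{SW}, see also \cite{Smyth}, as a geometric model of higher categories with duals. A Whitney category $\wcat{A}$ is a presheaf on stratified spaces obeying a gluing condition, and the elements of $\wcat{A}(X)$ are called $X$-morphisms. The main theorem of \cite{SW} is a version of the hypothesis of Baez and Dolan \cite{BD}: framed tangles of dimension $n$ and codimension $k$ are freely generated, up to equivalence, by one morphism with the shape of the sphere $\sphere{k}$. For a subgroup $G\subset O_k$ Smyth and Woolf consider the category $\tang{G}$ of tangles with a normal $G$-structure, and conjecture the following \cite[\S4.2]{SW}.
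\begin{quote}
Up to equivalence, $\tang{G}$ is freely generated as a $k$-tuply monoidal Whitney $n$-category by a single $\sphere{k}$-morphism fixed by $G$.
\end{quote}
They outline a construction and leave its completion open.

In \S\ref{invariant} we compute the free category in question, for every $n$, $k$ and $G$. It is equivalent to the category of tangles with a \emph{flat} normal $G$-structure (Theorem \ref{flat theorem}). In \S\ref{conjecture} we deduce:
\begin{quote}
For a closed subgroup $G\subset O_k$ the conjecture holds if and only if $G$ is finite or $n=0$.
\end{quote}
In particular it fails for oriented tangles and for unoriented tangles whenever $n\geq1$ and $k\geq2$.

The remedy, in \S\ref{normal structures}, is to replace fixed points by homotopy fixed points. Let $\xi$ be a rank $k$ vector bundle over a finite complex $B$, with Thom space $\thom{\xi}$. An $\thom{\xi}$-morphism restricts to an $\sphere{k}$-morphism over each vertex of $B$, to a morphism between two of these over each edge, and so on. We call it homotopy invariant if homotopic $n$-cubes in $B$ give equal morphisms. Theorem \ref{main theorem} says:
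\begin{quote}
The category of tangles with a normal $\xi$-structure is equivalent to the free $k$-tuply monoidal Whitney $n$-category on one homotopy invariant $\thom{\xi}$-morphism.
\end{quote}
Taking $B$ to approximate $BG$ gives a Tangle Hypothesis for every closed $G\subset O_k$. Structures such as spin, which do not come from subgroups, are covered too. When $B$ is a point homotopy invariance is automatic and we recover the framed theorem.

Some of the definitions in \cite{SW} have to be adjusted first, even for framed tangles. Read literally, prestratified maps do not compose and representable presheaves are not sheaves (Examples \ref{composition} and \ref{corner}). In \S\ref{spaces} and \S\ref{categories} we therefore use the infinitesimal form of the definition of prestratified map, require gluing only over spaces on which smooth functions glue, and state the unit law as an axiom. The spaces, the homotopy relation, the meaning of $G$-invariance and the notion of equivalence are those of \cite{SW}. All our theorems refer to the adjusted definitions.

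For algebraic notions of category the Tangle Hypothesis is known in low dimensions, for instance by work of Shum \cite{Shum} and of Baez and Langford \cite{BL}. Lurie sketches a proof for $(\infty,n)$-categories \cite[\S4.4]{Lurie}, and Ayala and Francis prove the one-dimensional framed case \cite{AF}. The principle that $G$-structures correspond to homotopy fixed points comes from \cite[\S2.4]{Lurie}. Thom spaces are used to describe $G$-tangles by transversal maps in \cite[\S5]{Woolf} and \cite[\S4.2]{SW}, although no universal property is obtained there. Our thickenings are a smooth form of the transversality for cell complexes of Buoncristiano, Rourke and Sanderson \cite{BRS}. We do not compare Whitney categories with $(\infty,n)$-categories, and so we make no claim about Lurie's form of the hypothesis.

\section{Stratified spaces and maps}
\label{spaces}

Throughout, $n\geq0$ and $k\geq1$ are integers and $d=n+k$.

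\subsection{Prestratified maps}

A \defn{stratified space} is a compact Whitney stratified subset $X$ of a Euclidean space whose strata are contractible. We write $X^{(j)}$ for the union of the strata of dimension $\leq j$. A \defn{closed stratum} is the closure of a stratum. A map on $X$ is smooth if it extends smoothly to a neighbourhood. The cube $\I^j=[0,1]^j$ is stratified by its faces, and the sphere $\sphere{k}=\R^k\cup\infty$ by $\infty$ and its complement.

In \cite{SW} a smooth map is called prestratified if its source has a Whitney subdivision each of whose strata maps submersively to a stratum of the target. Such maps need not compose.

\begin{example}
\label{composition}
Let $\Delta=\{0\leq y\leq x\leq 1\}$ and $t(x)=\frac12+\frac14\sin(1/x)$. Let $h_x$ be the M\"obius transformation fixing $0$ and $1$ and taking $t(x)$ to $\frac12$. The map $(x,y)\mapsto e^{1-1/x}(1,h_x(y/x))$ is smooth, being flat at the origin, and takes each face of $\Delta$ diffeomorphically to itself. Compose it with the subdivision of $\Delta$ along $y=x/2$. For the composite to be prestratified the curve $y=xt(x)$ would have to be a stratum. It violates Whitney B at the origin.
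\end{example}

We keep the following consequence of their definition.

\begin{definition}
A smooth map $f:X\to Y$ is \defn{prestratified} if $df(T_xS)\supset T_{f(x)}S'$ for all $x\in X$, where $S$ and $S'$ are the strata containing $x$ and $f(x)$. A \defn{homotopy} between prestratified maps is a smooth map $h:X\times\I\to Y$ all of whose slices $h_u$ are prestratified. The category $\prestrat{d}$ consists of the stratified spaces of dimension $\leq d$ and the prestratified maps up to homotopy relative to $X^{(d-1)}$.
\end{definition}

Composites and products of prestratified maps are prestratified, and so is any homotopy $h$. A prestratified map takes $X^{(j)}$ into $Y^{(j)}$.

\subsection{Bundle complexes and Thom spaces}

The sheaf condition of \cite{SW} asks for more gluing than smooth maps allow.

\begin{example}
\label{corner}
Stratify $[0,2]$ by the integer points. For $d\geq2$ the maps $t$ on $[0,1]$ and $2-t$ on $[1,2]$ form a matching family of maps to $\I$ with no smooth amalgamation. The germs used in \cite{SW} do not prevent this. The homotopy relation there constrains only the values of a map on the space, so two germs with the same values are identified by the linear homotopy.
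\end{example}

A \defn{cubical complex} is a closed union of faces of some $\I^m$. By a bundle $\xi$ on a cubical complex $K_0$ we mean the image in $K_0\times\R^L$ of a smooth field of orthogonal projections of constant positive rank. Given a larger cubical complex $K\supset K_0$, the subspace
\[
W=(K\times\infty)\cup\xi\subset \I^m\times\sphere{L},
\]
with strata $F\times\infty$ and $\xi|_F$ for the open faces $F$, is a \defn{bundle complex}. Cubical complexes and spheres are examples. The class is closed under taking closed unions of strata and under products with cubical complexes.

\begin{lemma}
\label{gluing}
A function on a bundle complex, or on an open subset of one, is smooth if it is smooth on each closed stratum.
\end{lemma}
\begin{proof}
Trivialise $\xi$ locally. Then $W$ is locally a subset of $\R^l\times V_1\times\cdots\times V_r$, where each $V_i$ is a half-line or a vector space. The closed strata are the sets $\R^l\times\prod_{i\in J}V_i$, where $J$ runs through a family $\mathcal J$ closed under taking subsets. Let $\pi_J$ be the projection onto this set. By M\"obius inversion
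\begin{equation}
\label{extension}
\sum_{J\in\mathcal J}\sum_{J'\subset J}(-1)^{|J-J'|}f\circ\pi_{J'}
\end{equation}
is a smooth extension of the function $f$.
\end{proof}

Let $\xi$ be a rank $k$ bundle on a cubical complex $B$. We embed its \defn{Thom space} $\thom{\xi}=\xi\cup\infty$ in Euclidean space by
\[
(y,v)\mapsto(\lambda,\lambda y,\lambda v),\qquad \lambda=(1+|v|^2)^{-1},\qquad \infty\mapsto0,
\]
and stratify it by $\infty$ and the $\xi|_F$. Whitney B holds at $\infty$ because, along the images of the rays in the fibres, the angle between secant and tangent tends uniformly to zero. When $B$ is a point $\thom{\xi}=\sphere{k}$. A smooth, fibrewise isometric, bundle map $\I^j\times\R^k\to\xi$ covering a prestratified map $\I^j\to B$ extends to a prestratified map $\I^j\times\sphere{k}\to\thom{\xi}$. We call this a \defn{framed $j$-cube} of $\xi$.

\subsection{Thickenings and grids}

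A \defn{ramp} is a smooth function $\rho:\R\to\I$ which is $0$ to the left of a compact interval, $1$ to the right of it, and has positive derivative in its interior. The interval is its \defn{slope}. If the slope lies in $(0,1)$ then $\rho:\I\to\I$ is prestratified and is linearly homotopic to the identity. If the slope of $\rho'$ lies in the interior of that of $\rho$ then $\rho'=\rho''\rho$ for a ramp $\rho''$ with slope in $(0,1)$. We apply ramps to vectors coordinatewise.

Fix a smooth non-increasing function $\eta\geq0$ on $[0,\infty)$ which is $1$ near $0$ and is positive exactly on $[0,1)$. For $\eps>0$ and $s\in\I$ put
\[
\varphi^\eps_s(v)=\frac{v}{1-s+s\,\eta(|v|/\eps)}.
\]
This is an $O_k$-equivariant homotopy of $\sphere{k}$, fixed near $0$. It runs from the identity to a map $\varphi^\eps$ collapsing $\{|v|\geq\eps\}$ to $\infty$.

We say that a map $g$ to $\R^m$ is \defn{generic} on a manifold if $0$ is a regular value of $g_J=(g_i)_{i\in J}$ on it for every $J\subset\{1,\dots,m\}$. By Sard's theorem almost every translate of $g$ is generic.

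\begin{lemma}
\label{narrow}
Let $X$ be a stratified space and let $\rho$ be a ramp with slope $[-\delta,\delta]$.
\begin{enumerate}
\item If $g:X\to\R^m$ is generic on each stratum then $\rho g:X\to\I^m$ is prestratified for small $\delta$.
\item Let $g$ and $f$ be smooth maps to $\R^m$ and $\R^l$ defined near a compact $C\subset X$. Suppose that on each stratum $S$ the map $f$ has $0$ as a regular value and $g$ is generic on $S\cap f^{-1}(0)$. For small $\delta$, depending only on $C$, $g$ and $f^{-1}(0)$, and then for small $\eps$, the map $(\rho g,\varphi^\eps f)$ is prestratified at the points of $C$ where $|f|<\eps$.
\end{enumerate}
The choices can be made uniformly in compact smooth families.
\end{lemma}
\begin{proof}
By Whitney A, the set of points at which a smooth map is submersive on the stratum is open, and this remains true in families. So by compactness $(g_J,f)$ is submersive on strata wherever $f=0$ and $|g_i|\leq\delta$ for $i\in J$. By compactness again we may replace $f=0$ by $|f|\leq\eps$. At a given point take $J=\{i:0<\rho g_i<1\}$. The other components of $\rho g$ have zero derivative, and (2) follows. For (1) omit $f$.
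\end{proof}

Let $W$ be a bundle complex or a Thom space. Choose $\eps$ and, for each coordinate of $\I^m$, a ramp with slope in $(\frac13,\frac23)$. Write $\rho$ for the product of these ramps. Define a homotopy $R_u$ of $W$ in two stages: first apply $\varphi_s^\eps$ in the fibres, then move $y$ along the segment to $\rho(y)$, carrying the fibre by parallel transport. It starts at the identity and maps each closed stratum into itself. We call its end $R$ a \defn{thickening}.

The homotopy is smooth at the singular point of a Thom space. Indeed, the denominator $t$ of $\varphi^\eps_s$ is a smooth function of $(s,\lambda)$, and the first stage multiplies $(\lambda,\lambda y)$ by $t^2/D$ and $\lambda v$ by $t/D$, where $D=1-\lambda+t^2\lambda>0$. The second stage is constant near $\infty$.

A bundle $\xi$ on $B$ extends to a bundle $\xi^+$ on a small neighbourhood of $B$ in the supremum norm of $\R^m$. We fix a continuous bundle retraction $\xi^+\to\xi$. The formula for $R_u$ makes sense on $\xi^+$, and $R$ maps $\xi^+$ into $\thom{\xi}$.

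A \defn{staircase} is a list of $m$ ramps with disjoint slopes in $(0,1)$, in increasing order. It is a prestratified map from $\I$ onto a path $L_m$ of $m$ edges in $\I^m$. A \defn{grid} is a division of each factor of $\I^d$ into $m$ intervals. It determines a cubical complex $Z=L_m^d$ and a smooth homeomorphism $p:Z\to\I^d$, affine on each cube. Any product of staircases is a prestratified map $q:\I^d\to Z$.

\begin{lemma}
\label{splitting}
Let $c:\I^d\to W$ be prestratified.
\begin{enumerate}
\item If $cp$ is prestratified then there is a homotopy $c\psi_u$ from $c$ to $(cp)q$ in which each $\psi_u$ preserves the closed faces of $\I^d$.
\item If $W$ is a bundle complex then there are a grid and a thickening for which $Rcp$ is prestratified and maps each closed cube of $Z$ into a closed stratum.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take $\psi_u=(1-u)\id+u\,pq$, which is a diffeomorphism for $u<1$.

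For (2) write $c=(y,v)$. On each open face of $\I^d$ the sets $\{y_J=\frac12\}$ and $\{y_J=\frac12,\ v=0\}$ are cut out transversally, because $c$ is prestratified. Almost every grid is transversal to them. Each point of $W$ has a neighbourhood which every thickening maps into one closed stratum, so for a fine grid the last condition holds whatever the thickening. Now take the slopes narrow and centred at $\frac12$, and $\eps$ small. Lemma \ref{narrow}(1) applies where the fibre coordinate of $Rcp$ is $\infty$, since there that coordinate has zero derivative. Lemma \ref{narrow}(2) applies elsewhere.
\end{proof}

\section{Whitney categories}
\label{categories}

Let $\wcat{A}$ be a presheaf on $\prestrat{d}$. When $\dim X>d$ we set $\wcat{A}(X)=\wcat{A}(X^{(d)})$. An element of $\wcat{A}(\I^j)$ or of $\wcat{A}(\partial\I^j)$ is \defn{globular} if its restriction to each face $z_i=0$ or $z_i=1$ is pulled back along the projection to $(z_{i+1},\dots,z_j)$. Globular elements of $\wcat{A}(\I^j)$ are precisely the objects of the $j$-fold iterated morphism categories of \cite[\S3]{SW}.

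\begin{definition}
A \defn{Whitney $d$-category} is a presheaf $\wcat{A}$ on $\prestrat{d}$ satisfying two axioms.
\begin{description}
\item[(Gluing)] For each bundle complex $X$, every compatible family of elements on the closed strata comes from a unique element of $\wcat{A}(X)$.
\item[(Unit)] Let $h_u$ be a homotopy of $\I^d$ which starts at the identity and leaves $z_i,\dots,z_d$ unchanged on the faces $z_i=0,1$, for each $i$. Then $h_1^*b=b$ for every globular $b\in\wcat{A}(\I^d)$.
\end{description}
A \defn{functor} is a map of presheaves. We call $\wcat{A}$ a \defn{$k$-tuply monoidal Whitney $n$-category} if $\wcat{A}(X)$ is a single point whenever $\dim X<k$.
\end{definition}

The unit axiom says that attaching identities to the degenerate sides of a top morphism does not change it. It is the analogue of invariance under collar maps in \cite[\S6]{MW}.

Call a functor $\wcat{A}\to\wcat{B}$ a \defn{trivial fibration} if, for each globular $b\in\wcat{A}(\partial\I^j)$, the map from extensions of $b$ over $\I^j$ to extensions of its image is surjective for $j<d$ and bijective for $j=d$. Unwinding the inductive definition in \cite[\S3]{SW}, an \defn{equivalence} is a span of trivial fibrations.

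For a cubical complex $P$ the presheaf $\wcat{A}^P=\wcat{A}(-\times P)$ is again a Whitney $d$-category. Gluing holds because $X\times P$ is a bundle complex when $X$ is. The unit axiom can be checked on the closed strata of $(\I^d\times P)^{(d)}$. On those in $\partial\I^d\times P$ it follows from globularity. The others are copies of $\I^d$, where it is the unit axiom for $\wcat{A}$.

\subsection{Collars}

We will often use homotopies which move the boundary of a cube. A \defn{collar} consists of a ramp $\rho$ with slope in $(0,1)$ and two functions $\sigma,\theta:\I\to\I$. Each of these vanishes near the ends, rises to $1$ along a ramp and falls along a reversed ramp. We require that $\sigma=1$ near the slope of $\rho$ and $\theta=1$ near the support of $\sigma$. On $\I^j$ put
\[
\sigma(z)=\prod_i\sigma(z_i),\qquad \theta_i(z)=\prod_{l<i}\theta(z_l),\qquad r(z)_i=(1-\theta_i(z))\,z_i+\theta_i(z)\,\rho(z_i).
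\]
Let $r_u=(1-u)\id+ur$, let $e=(r,\sigma)$, and let $\Lambda=(\I^j\times1)\cup(\partial\I^j\times\I)$.

The maps $r_u$ are prestratified. Indeed, the components with values in $(0,1)$ have a triangular Jacobian with positive diagonal, and the other components are extremal, so have zero derivative along the stratum. On a face $z_i=0,1$ the map $r_u$ fixes $z_i,\dots,z_j$. Hence it preserves globular boundaries, and the unit axiom applies to it.

If $\sigma(z)<1$, and $i$ is the first index with $\sigma(z_i)<1$, then $r(z)_i=\rho(z_i)$ is $0$ or $1$. So $e$ maps $\I^j$ to $\Lambda$. Near the support of $\sigma$ we have $r=\rho$, and at any point $\rho$ and $\sigma$ vary in disjoint sets of coordinates. So $e$ is prestratified. For the same reasons $(\rho,\sigma)$ is a prestratified map $\I^j\to\Lambda$.

For $b,b'\in\wcat{A}(\I^d)$ write $b\approx b'$ if $r^*b=r^*b'$ for every collar. Call a map on $\I^d$ \defn{collared} if, for each $i$, it is independent of $z_i$ when $z_i$ is near $0$ and when $z_i$ is near $1$.

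\begin{lemma}
\label{box}
Let $h_u,h'_u:\I^d\to W$ be homotopies and let $w,w'\in\wcat{A}(W)$.
\begin{enumerate}
\item If $h^*w$ and $h'^*w'$ agree on $\partial\I^d\times\I$, and $h_1^*w\approx h_1'^*w'$, then $h_0^*w\approx h_0'^*w'$.
\item If $b\approx b'$, and either both are globular or both are pulled back along collared maps, then $b=b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $z\mapsto h(r(z),u\sigma(z))$ are prestratified, because $r(z)$ can be moved within its stratum without changing $\sigma(z)$. They form a homotopy relative to the boundary, so
\[
r^*h_0^*w=e^*(h|_\Lambda)^*w.
\]
Together with gluing on $\Lambda$ this proves (1) when $h_1^*w=h_1'^*w'$. In general, prolong the homotopies by $h_1r_u$ and $h'_1r_u$, concatenating by means of a staircase. By gluing, the pullbacks still agree on the sides, and now the ends are equal.

The globular case of (2) is the unit axiom. If $c$ is collared then $cr=c$ for any collar whose ramp is the identity away from a small neighbourhood of $\{0,1\}$. This gives the other case.
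\end{proof}

\subsection{Examples}

\subsubsection{Representables}

For any stratified space $Y$ let $\rep{Y}(X)$ be the set of prestratified maps $X\to Y$ up to homotopy relative to $X^{(d-1)}$. Distinct closed strata of $X$ meet inside $X^{(d-1)}$, so on a bundle complex representatives and homotopies glue by Lemma \ref{gluing}. If $c$ is globular and $h_u$ is as in the unit axiom then $ch_u$ is constant on the boundary. Therefore $\rep{Y}$ is a Whitney $d$-category.

\subsubsection{Tangles}

A \defn{chart} for a closed set $T\subset X$ is a smooth map $f$ from an open set $N\subset X$ to $\R^k$ such that $f^{-1}(0)=T\cap N$ and $0$ is a regular value on each stratum. It frames the normal spaces $\nu_x=T_xS/T_x(S\cap T)$. We consider maximal atlases of charts covering $T$, subject to one of four conditions on overlaps.
\begin{itemize}
\item For a \defn{tangle}, the framings differ by continuous $GL_k$-valued functions.
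\item For a \defn{$G$-tangle}, where $G\subset O_k$ is closed, they differ by continuous $G$-valued functions.
\item For a \defn{flat $G$-tangle}, where $G\subset O_k$ is any subgroup, they differ by locally constant $G$-valued functions.
\item For a \defn{rigid $G$-tangle}, the charts themselves differ near $T$ by locally constant $G$-valued functions.
\end{itemize}
Given a rank $k$ vector bundle $\zeta$ on a topological space, a \defn{$\zeta$-tangle} is a tangle with a continuous bundle map $\nu\to\zeta$ which is an isomorphism on fibres. In a cube a tangle is simply a compact smooth submanifold transversal to the faces, and a $G$-tangle is one with a smooth reduction of the normal bundle to $G$.

All these structures pull back along prestratified maps, by composing the charts. An \defn{isotopy} is a structure on $X\times\I$ whose charts restrict to charts on each slice. Taking classes under isotopy relative to $X^{(d-1)}$ we obtain presheaves $\tang{G}$, $\tang{G,\mathrm{flat}}$, $\tang{G,\mathrm{rig}}$ and $\tang{\zeta}$.

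They are $k$-tuply monoidal Whitney $n$-categories. The argument for representables applies once we know that charts glue. Near a point of $T$ choose $k$ coordinates $v$ along the stratum so that $T$ is a graph $v=h$ on each closed stratum. The functions $h$ glue by Lemma \ref{gluing}. A $G$-structure is given on each closed stratum by a chart $\gamma\cdot(v-h)$, where $\gamma$ is a $GL_k$-valued function of the other coordinates. Normalise $\gamma$ to lie in a fixed slice to the $G$-orbit. Then these functions agree on overlaps, and so glue too. In the flat and rigid cases multiply by constants to make the charts agree on the stratum of the given point, and glue in the same way.

\begin{lemma}
\label{cubes}
\begin{enumerate}
\item An isotopy of tangles, of $G$-tangles or of flat $G$-tangles in a cube which is constant on, or near, the boundary is induced by an ambient isotopy with the same property.
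\item Let $T$ be a tangle in a cube and let $V$ be a smooth bundle near $T$ with a smooth isomorphism $\nu\cong V|_T$. Call a section near $T$ \emph{defining} if it vanishes exactly on $T$ and has this derivative. Every defining section over the boundary extends to the cube.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use charts $\gamma\cdot(v-h)$ as above, depending on the time $u$. In each there is a vector field $Y_u$ in the $v$-directions such that $\partial_u+Y_u$ annihilates the chart. It vanishes wherever the isotopy is constant. Away from the tangle take $Y_u=0$. The conditions that $\partial_u+Y_u$ is tangent to the tangle and that its flow preserves the normal structure survive patching by a partition of unity. Integrate the patched field.

(2) Locally there are coordinates in which the faces are coordinate faces and a projection $v$ to $\R^k$ is a defining section. The given section differs from $v$ by a function vanishing to second order along $v=0$. So does its extension by (\ref{extension}). Patch these local extensions by a partition of unity.
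\end{proof}

By (1), our isotopies in cubes agree with the ambient isotopies used in \cite{SW}. By (2), applied to the flat normal bundle extended over a neighbourhood, a rigid structure on the boundary of a flat $G$-tangle in a cube extends to the whole tangle.

\section{The Tangle Hypothesis}

\subsection{Normal structures}
\label{normal structures}

Let $\xi$ be a rank $k$ bundle on a cubical complex $B$.

\begin{definition}
An element $a\in\wcat{A}(\thom{\xi})$ is \defn{homotopy invariant} if $\beta_0^*a=\beta_1^*a$ in $\wcat{A}(\I^n\times\sphere{k})$ whenever $\beta_0$ and $\beta_1$ are framed $n$-cubes of $\xi$ which are joined, relative to $\partial\I^n$, by a continuous path of bundle maps.
\end{definition}

\begin{theorem}
\label{main theorem}
There is a free $k$-tuply monoidal Whitney $n$-category $\wcat{H}$ on one homotopy invariant $\thom{\xi}$-morphism.
\begin{enumerate}
\item If $\xi$ has a smooth reduction to a closed subgroup $G\subset O_k$, with $(n+1)$-connected classifying map $B\to BG$, then $\wcat{H}$ is equivalent to $\tang{G}$.
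\item If there is a bundle map $\xi\to\zeta$ covering an $(n+1)$-connected map then $\wcat{H}$ is equivalent to $\tang{\zeta}$. In particular $\wcat{H}$ is always equivalent to $\tang{\xi}$.
\end{enumerate}
\end{theorem}

Every closed $G$ occurs in (1). Triangulate the quotient by $G$ of the Stiefel manifold of $k$-frames in $\R^{d+1}$, let $B$ be the cubical subdivision, and pull back the tautological bundle along a smooth approximation to the homeomorphism. Similarly (2) applies to every $k$-dimensional representation of a compact Lie group. When $B$ is a point a path of bundle maps can be smoothed to a homotopy of prestratified maps. So every element is homotopy invariant, $\wcat{H}=\rep{\sphere{k}}$, and (1) is the framed Tangle Hypothesis of \cite{SW}.

We first construct $\wcat{H}$. Identify $c,c'\in\rep{\thom{\xi}}(X)$ if $c^*a=c'^*a$ for every homotopy invariant $a$ in every Whitney $d$-category, and let $\wcat{H}$ be the quotient. By the Yoneda lemma, maps from $\wcat{H}$ to a Whitney $d$-category correspond to homotopy invariant elements.

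The tautological element of the Whitney category $X\mapsto\rep{\thom{\xi}}(X^{(d-1)})$ is homotopy invariant, so identified maps agree on $X^{(d-1)}$. It follows that compatible families in $\wcat{H}$ lift to $\rep{\thom{\xi}}$, and so can be glued. The result is unique because the equation $c^*a=c'^*a$ can be tested on closed strata. The unit axiom and $k$-tuple monoidality are inherited from $\rep{\thom{\xi}}$. Thus $\wcat{H}$ is the required free category.

The zero section is a homotopy invariant $\xi$-tangle in $\thom{\xi}$. So there is a functor $\wcat{H}\to\tang{\xi}$ taking $c$ to the tangle $c^{-1}B$ with the normal derivative $dc:\nu\to\xi$. The next two propositions are its relative Pontrjagin--Thom theory.

\begin{proposition}
\label{existence}
Let $c:\partial\I^j\to\thom{\xi}$ be prestratified and globular, and let $(T,\beta)$ be a $\xi$-tangle in $\I^j$ extending that of $c$. Then $c$ has a prestratified extension $\tilde c$ such that $\tilde c^{-1}B=T$ and $d\tilde c$ is homotopic to $\beta$ relative to $\partial T$.
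\end{proposition}
\begin{proof}
Approximate $\beta$, relative to $\partial T$, by a smooth bundle map to $\xi^+$. By (\ref{extension}) and a partition of unity its base map extends to a smooth map $y$ near $T$ which agrees with the base map of $c$ on the boundary. Lemma \ref{cubes}(2), with $V=y^*\xi^+$, gives a map $\hat c$ from a neighbourhood of $T$ to $\xi^+$ which extends $c$, meets the zero section exactly in $T$, and has the approximation as its normal derivative.

Choose $o\in(\frac13,\frac23)^m$ so that $y-o$ is generic on each face of $T$. Take a thickening with narrow slopes centred at $o$ and with small $\eps$. By Lemma \ref{narrow} the map $R\hat c$, extended by $\infty$, is a prestratified map $\I^j\to\thom{\xi}$ with boundary $Rc$. Glue it to the homotopy $R_uc$ to obtain a map on $\Lambda$, and compose with $e$. The result has boundary $cr=c$.

Near its tangle this map is $z\mapsto R_{\sigma(z)}\hat c(r(z))$. Deform $\sigma$ linearly to $0$, deform $r$ to the identity through $r_u$, and apply the retraction $\xi^+\to\xi$. This shows that its $\xi$-tangle is isotopic to $(T,\beta)$ relative to the boundary. Finally compose with the diffeomorphism provided by Lemma \ref{cubes}(1).
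\end{proof}

\begin{proposition}
\label{uniqueness}
Let $c_0,c_1:\I^d\to\thom{\xi}$ be prestratified and globular, with the same boundary. If their $\xi$-tangles are isotopic relative to the boundary then $c_0^*a=c_1^*a$ for every homotopy invariant $a$.
\end{proposition}
\begin{proof}
By Lemma \ref{box} it suffices to prove $c_0^*a\approx c_1^*a$, and for this we may deform $c_0$ and $c_1$ by homotopies which agree on the boundary. After precomposing with a ramp, the maps agree near the boundary and the isotopy is constant there. By Lemma \ref{cubes}(1) we may then assume that they have the same tangle $T$, and that $dc_0$ and $dc_1$ are homotopic relative to a neighbourhood of $\partial T$.

Choose a tubular neighbourhood of $T$ compatible with the faces, and a metric on $\nu$. Rescaling the fibres, and then using the polar decomposition, deforms the germ of $c_i$ along $T$ to an isometric bundle map $\beta_i:\nu\to\xi$. These deformations are fixed on $T$, stay transversal to the zero section, and agree with one another near the boundary. By smooth approximation $\beta_0$ and $\beta_1$ are joined by a smooth path $\beta_u:\nu\to\xi^+$ of isometric bundle maps which is constant near $\partial T$.

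Any orientation-preserving coordinate chart about an interior point of $\I^d$ agrees, near that point, with a diffeomorphism $h$ of $\I^d$ isotopic to the identity relative to the boundary. So for each interior point of $T$ we can find such an $h$, and a grid transversal to $h^{-1}T$, with the following property. One box of the grid is a product of an $n$-cube and a $k$-cube, and on this box $h$ is an isometric trivialisation of $\nu$ over a disc $D\subset T$ about the point.

Choose a finite partition of unity on $T$, subordinate to the interiors of these discs and to a neighbourhood of $\partial T$ on which $\beta_u$ is constant. For each partial sum $M$ consider the bundle map which is $\beta_{M(x)}$ on the fibre over $x$. This gives a finite sequence of bundle maps from $\beta_0$ to $\beta_1$. Consecutive terms are either equal or are joined by a path supported in the interior of one disc $D$.

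Choose $o$ so that the base maps of all these terms, minus $o$, are generic on the faces of $T$ and on the intersections of $T$ with the images of the faces of the finitely many grids. Take a thickening $R$ with narrow slopes centred at $o$ and with small $\eps$. By Lemma \ref{narrow}, composing with $R$ and extending by $\infty$ turns the above deformations of germs into homotopies. So $c_i$ is homotopic to $Rc_i$ and then to $R\beta_i$, by homotopies which agree on the boundary for $i=0,1$. It remains to show that $(R\beta)^*a\approx(R\beta')^*a$ for consecutive terms $\beta$ and $\beta'$.

Use the diffeomorphism and grid belonging to the disc over which they differ. By Lemma \ref{narrow} the maps $R\beta hp$ and $R\beta'hp$ are prestratified on $Z$. They agree outside the interior of the distinguished box. On that box each is the composite of $\id\times\varphi^\eps$ with a framed $n$-cube, obtained from $\beta|_D$ or $\beta'|_D$ by parallel transport. Transporting the path from $\beta$ to $\beta'$ joins these framed cubes relative to $\partial\I^n$. So homotopy invariance and gluing give $(R\beta hp)^*a=(R\beta'hp)^*a$. Lemmas \ref{splitting}(1) and \ref{box}(1) now give $(R\beta h)^*a\approx(R\beta'h)^*a$, and $h$ is the identity in $\prestrat{d}$.
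\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
(1) A continuous path of reductions to $G$ can be smoothed relative to the boundary. So the zero section is a homotopy invariant $G$-tangle, and it defines a functor $\wcat{H}\to\tang{G}$. By obstruction theory a $G$-structure on a manifold of dimension $\leq n+1$ is induced by a $\xi$-structure, which can be prescribed on the boundary. Applying this to tangles, Proposition \ref{existence} and Lemma \ref{cubes}(1) show that the functor is surjective on extensions of any globular boundary. Applying it to isotopies, Proposition \ref{uniqueness} shows that it is injective when $j=d$. Hence it is a trivial fibration.

(2) Consider pairs consisting of a prestratified map $c:X\to\thom{\xi}$ and a path of $\zeta$-structures on $c^{-1}B$ which starts at the one induced by $dc$. To such a pair associate the class of $c$ in $\wcat{H}(X)$, the restriction $\omega$ of the path to $X^{(d-1)}$, and the class of the end of the path in $\tang{\zeta}(X)$. Let $\wcat{C}(X)$ be the set of triples so obtained. Representing pairs on closed strata glue, so $\wcat{C}$ is a Whitney category. We claim that its projections to $\wcat{H}$ and to $\tang{\zeta}$ are trivial fibrations.

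Fix a globular boundary $(c,\omega)$ on $\partial\I^j$. We use the homotopy extension property for bundle maps on $(T,\partial T)$. Given an extension of $c$, this property extends $\omega$. Given instead a $\zeta$-tangle extending the end of $\omega$, extend $\omega$ backwards from it. By connectivity the start of this path is homotopic, relative to the boundary, to a structure induced from $\xi$. By Proposition \ref{existence} it is therefore homotopic to one induced by an extension of $c$. On the boundary the combined path is $\omega$ preceded by a constant path, and homotopy extension corrects this to $\omega$. So both projections are surjective on extensions.

Now let $j=d$ and take two pairs extending $(c,\omega)$. Transport along $\omega$ is a bijection on homotopy classes of structures relative to the boundary. So the ends of the two paths are isotopic if and only if the starts are. By connectivity this happens if and only if the two $\xi$-tangles are isotopic, and by Proposition \ref{uniqueness} if and only if the classes in $\wcat{H}$ are equal. So both projections are injective on extensions.
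\end{proof}

\subsection{Invariant morphisms and flat tangles}
\label{invariant}

Let $G$ be any subgroup of $O_k$. As in \cite{SW}, an element $a\in\wcat{A}(\sphere{k})$ is \defn{$G$-invariant} if $\gamma^*a=a$ for all $\gamma\in G$. Whitney $d$-categories with a $G$-invariant element form a complete category. The smallest sub-presheaf which contains the element and is closed under gluing has bounded cardinality. So there is an initial object $(\wcat{F},a)$ by \cite[\S V.6]{ML}.

Initiality gives an induction principle. A property of morphisms of $\wcat{F}$ holds universally if it holds for $a$ and is preserved by pullback and by gluing over bundle complexes. For example, the restriction of any morphism to $X^{(k-1)}$ is pulled back from the object $a|_\infty$. Therefore $\wcat{F}$ is $k$-tuply monoidal, and it is the free category which appears in the conjecture of Smyth and Woolf.

The point $0\in\sphere{k}$ with the identity chart is a $G$-invariant rigid $G$-tangle. It determines a functor $U:\wcat{F}\to\tang{G,\mathrm{rig}}$.

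\begin{theorem}
\label{flat theorem}
For every subgroup $G\subset O_k$ the induced functor $\wcat{F}\to\tang{G,\mathrm{flat}}$ is a trivial fibration. Thus the free $k$-tuply monoidal Whitney $n$-category on a $G$-invariant $\sphere{k}$-morphism is equivalent to the category of flat $G$-tangles.
\end{theorem}

We have no explicit description of $\wcat{F}$, so the proof is indirect. We shrink the generator, show that a sufficiently shrunken morphism is determined by its rigid tangle, and then show that shrinking loses no information in the top dimension.

Let $P$ be a cubical complex and let $s:P\to\I$ be smooth. The map $\sphere{k}\times P\to\sphere{k}$ given by $(v,x)\mapsto\varphi^\eps_{s(x)}(v)$ is prestratified and equivariant. So there is a unique functor
\[
\Phi^\eps_s:\wcat{F}\to\wcat{F}^P
\]
taking $a$ to its pullback along this map. By uniqueness these functors are natural for prestratified maps of $P$, and $U\Phi_s^\eps b$ is the pullback of $Ub$ along $X\times P\to X$. When $P$ is a point $\Phi_0^\eps$ is the identity, and we write $\Phi^\eps$ for $\Phi^\eps_1$. Taking $P=\I$ we obtain a cylinder $\Phi^\eps_{\id}b$ from $b$ to $\Phi^\eps b$.

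The next lemma carries out the construction proposed in \cite[\S4.2]{SW}. Instead of subdividing $X$, we map it to a sphere bundle over the nerve of a cover, as in the classification of bundles \cite{Segal}. This avoids the need for common subdivisions.

\begin{lemma}
\label{evaluation}
To each $\tau\in\tang{G,\mathrm{rig}}(X)$ one can assign elements $\ev{\tau}\in\wcat{F}(X)$ for small $\eps>0$, whose germ at $\eps=0$ is well-defined and natural in $X$. For each $b\in\wcat{F}(X)$ we have $\Phi^\eps b=\ev{Ub}$ for all sufficiently small $\eps$.
\end{lemma}
\begin{proof}
A \defn{presentation} of a rigid tangle $T$ consists of a smooth map $g:X\to\R^m$, generic on each stratum of $X$ and on its intersection with $T$, and of charts $f_i$ defined near the sets $T_i=T\cap\{g_i\geq0\}$. We require that some $g_i$ is positive at each point of $T$, and that $f_i=\gamma_{il}f_l$ near $T_i\cap T_l$ for constants $\gamma_{il}\in G$.

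The transition functions between finitely many charts, restricted to compact subsets of $T$, are constant on sets of small diameter. So we obtain a presentation by taking the $g_i$ to be bump functions of small support minus small generic positive constants, and choosing the $f_i$ from a fixed finite atlas. In the same way, given two presentations we can find a third whose union with each is a presentation.

Given a presentation, let $K_0\subset\I^m$ be the cubical complex of those $y$ for which some $y_i=1$ and $\bigcap_{y_i>0}T_i\neq\emptyset$. The $\gamma_{il}$ form a cocycle on the open sets $\{y_i>0\}$ of $K_0$, and so define a flat bundle. A vector over $y$ has a coordinate $v_i\in\R^k$ for each $i$ with $y_i>0$. We embed the bundle isometrically in $K_0\times\R^{km}$ by $(y_iv_i/|y|)_i$, and let $W$ be the resulting bundle complex over $K=\I^m$.

Each closed stratum of $W$ maps to $\sphere{k}$, by a flat trivialisation or by the constant map to $\infty$. Since $a$ is $G$-invariant its pullbacks are independent of the trivialisations. They are therefore compatible, and glue to an element $w\in\wcat{F}(W)$.

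Let $\rho$ be a ramp with slope $[-\delta,\delta]$. By compactness, for small $\delta$ there is a neighbourhood of $T$ which $\rho g$ maps into $K_0$, and on which the $f_i$ are the coordinates of a section of the pulled back bundle. Define $c:X\to W$ over $\rho g$ by giving it the coordinates $\varphi^\eps f_i$ on this neighbourhood and the value $\infty$ elsewhere. By Lemma \ref{narrow} it is prestratified when $\delta$ and $\eps$ are small. Put $\ev{\tau}=c^*w$.

This does not depend on the ramp. Replacing $\rho$ by a narrower ramp $\rho''\rho$ composes $c$ with the self-map of $W$ which covers $\rho''$ and preserves the coordinates $v_i$. That map preserves $w$, as one checks on closed strata.

Nor does it change when the presentation is enlarged. The new map $c'$ lands in the part of the new complex $W'$ whose fibres lie over the preimage of $K_0$. Forgetting the extra coordinates maps this part to $W$, takes $c'$ to $c$, and pulls $w$ back to $w'$. So the germ is independent of the presentation. Presentations pull back along prestratified maps, so it is also natural.

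Given an isotopy relative to $X^{(d-1)}$, present the slice at time $u_0$ using charts of the isotopy. The same $g$ and the same charts present the slices at nearby times, with the same constants and a possibly smaller $K_0$. For small $\eps$ the resulting maps $c_u$ form a homotopy into $W$ relative to $X^{(d-1)}$. So the germ is locally constant in $u$, and depends only on the isotopy class.

The last assertion holds for $b=a$: use the presentation with $g=1$ and the identity chart. By naturality it is preserved by pullback. It is preserved by gluing because there are finitely many strata. So it holds for all $b$.
\end{proof}

From now on $\eps$ is fixed in $\Phi_s=\Phi^\eps_s$. The parameters of any thickening are chosen independently of it.

\begin{proposition}
\label{shrinking}
Let $b\in\wcat{F}(X)$. Let $P_0\subset P$ be cubical complexes and let $s_0,s_1:P\to\I$ be smooth functions which agree on $P_0$. Let $c:\I^d\to X\times P$ be a collared prestratified map with $c(\partial\I^d)\subset X\times P_0$. Then $c^*\Phi_{s_0}b=c^*\Phi_{s_1}b$.
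\end{proposition}
\begin{proof}
We apply the induction principle to the property that this holds for all $P$, $P_0$, $s_0$, $s_1$ and $c$. For $b=a$, linear interpolation between $s_0$ and $s_1$ gives a homotopy of maps $\I^d\to\sphere{k}$ relative to the boundary. The property is preserved by pullback because $\Phi_s$ is a functor. So suppose that $X$ is a bundle complex and that the property holds for the restriction of $b$ to each closed stratum.

The elements $\Phi_{s_0}b$ and $\Phi_{s_1}b$ agree on $X\times P_0$. Apply Lemma \ref{splitting}(2) to $c$ and put $c'=Rcp:Z\to X\times P$. The homotopy from $c$ through $Rc$ to $c'q$ keeps the boundary in $X\times P_0$. So by Lemma \ref{box} it suffices to prove the equation for $c'q$. We do this by changing $s_0$ into $s_1$ one cube of $Z$ at a time.

Let $q$ be given in each coordinate by the staircase $(\alpha_1,\dots,\alpha_m)$. Choose a staircase $(\alpha'_1,\dots,\alpha'_{m-1})$ such that the slope of $\alpha'_l$ lies strictly between those of $\alpha_l$ and $\alpha_{l+1}$. It defines a map $q':\I^d\to Q=L_{m-1}^d$, and $(q,q')$ is prestratified. The vertices of $Q$ correspond to the $d$-dimensional cubes $C$ of $Z$. Let $\mu_C:Q\to\I$ be the function, multilinear on each cube, which is $1$ at the corresponding vertex and $0$ at the others. These functions sum to $1$. For each partial sum $M$ of them consider the function $s=(1-M)s_0+Ms_1$ on $P\times Q$, and the element
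\begin{equation}
\label{stages}
(c'q,q')^*\Phi_sb\in\wcat{F}(\I^d).
\end{equation}
By naturality in $P$, the first and last of these elements are the two we wish to compare. Consecutive functions $s$ and $s'$ differ by $\mu_C(s_1-s_0)$ for a single $C$. So they agree on the subcomplex
\[
P_0'=(P_0\times Q)\cup(P\times\mu_C^{-1}(0)).
\]

Suppose that in a given coordinate $C$ occupies the $l$th edge. Choose a staircase of three ramps for this coordinate as follows. The interior of the middle slope contains the slopes of those of $\alpha'_{l-1},\alpha_l,\alpha'_l$ which exist. The interiors of the first and last slopes contain all earlier and all later slopes respectively. Then $(c'q,q')$ factors through a prestratified map
\[
\kappa:L_3^d\to X\times P\times Q
\]
which is collared on each cube.

Outside the open central cube of $L_3^d$, either $\mu_C$ vanishes or the corresponding point of $Z$ lies in the boundary of $Z$. So there $\kappa$ lands in $X\times P_0'$, and $\kappa^*\Phi_sb$ agrees with $\kappa^*\Phi_{s'}b$. On the closed central cube the corresponding point of $Z$ lies in $C$. So there the $X$-component of $\kappa$ lies in one closed stratum, and the two elements agree by the inductive hypothesis applied to $P_0'\subset P\times Q$. By gluing, $\kappa^*\Phi_sb=\kappa^*\Phi_{s'}b$. Hence the elements (\ref{stages}) are all equal.
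\end{proof}

\begin{proof}[Proof of Theorem \ref{flat theorem}]
Let $b\in\wcat{F}(\partial\I^j)$ be globular and let $\tau$ be a flat $G$-tangle in $\I^j$ extending its image. By Lemma \ref{cubes}(2) we can give $\tau$ a rigid structure extending $Ub$. By Lemma \ref{evaluation}, for small $\eps$ the boundary of $\ev{\tau}$ is $\Phi^\eps b$. So $\ev{\tau}$ and the cylinder $\Phi^\eps_{\id}b$ glue to an element $x\in\wcat{F}(\Lambda)$. By construction $U\ev{\tau}=\tau$, so $Ux$ is the pullback of $\tau$ along $\Lambda\to\I^j$.

The element $e^*x$ has boundary $r^*b=b$. Its tangle is $r^*\tau$, which is isotopic to $\tau$ relative to the boundary through $r_u^*\tau$. Pulling back along the diffeomorphism of Lemma \ref{cubes}(1) gives an extension of $b$ whose flat tangle is $\tau$. This proves surjectivity.

Now let $b_0,b_1\in\wcat{F}(\I^d)$ be globular, with the same boundary and with isotopic flat tangles. Lemma \ref{cubes}(2), applied in $\I^d\times\I$, makes the isotopy rigid. So $Ub_0=Ub_1$, and Lemma \ref{evaluation} gives $\Phi^\eps b_0=\Phi^\eps b_1$ for some $\eps$. Therefore $\Phi_{\id}b_0$ and $\Phi_{\id}b_1$ agree on $\Lambda$.

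Choose a collar, and apply Proposition \ref{shrinking} to the map $(\rho,\sigma):\I^d\to\I^d\times\I$, with $P_0=\{0\}$, $s_0=0$ and $s_1=\id$. This gives
\[
\rho^*b_i=(\rho,\sigma)^*\Phi_{\id}b_i.
\]
Since $(\rho,\sigma)$ lands in $\Lambda$, we have $\rho^*b_0=\rho^*b_1$. Lemma \ref{box}, applied to the linear homotopy from the identity to $\rho$, gives $b_0=b_1$.
\end{proof}

\subsection{The conjecture for $G$-tangles}
\label{conjecture}

\begin{corollary}
\label{classification}
Let $G\subset O_k$ be closed. Then $\tang{G}$ is equivalent to the free $k$-tuply monoidal Whitney $n$-category on a $G$-invariant $\sphere{k}$-morphism if and only if $G$ is finite or $n=0$.
\end{corollary}
\begin{proof}
If $G$ is finite then $G$-tangles and flat $G$-tangles are the same. If $n=0$ then tangles are finite sets and every smooth path in $G\backslash GL_k$ lifts to $GL_k$, so again $\tang{G}=\tang{G,\mathrm{flat}}$. In both cases Theorem \ref{flat theorem} gives the equivalence.

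Otherwise $n\geq1$ and $G$ contains a circle. Call a Whitney $d$-category \emph{locally countable} if each globular element on $\partial\I^d$ has countably many extensions over $\I^d$. Globular boundaries lift along a trivial fibration, by induction on the dimension, and their extensions over $\I^d$ then correspond bijectively. So local countability is invariant under equivalence.

The $G$-tangles in $\I^d$ with given boundary form a separable space in the $C^\infty$ topology, and nearby ones are isotopic relative to the boundary. Hence $\tang{G}$ is locally countable.

On the other hand, embed $S^1\times S^{n-1}$ as a hypersurface in $\R^{n+1}$, and thence in the interior of $\I^d$, with its standard normal framing. Let $\gamma$ be an element of the circle in $G$. Rotating the framing along $S^1$ by a path from $1$ to $\gamma$ defines a flat $G$-structure which has $\gamma$ among its holonomies. The set of traces of the holonomies of a flat tangle is a countable subset of $\R$, and is an isotopy invariant. The trace of $\gamma$ takes uncountably many values. So there are uncountably many isotopy classes of flat $G$-tangles with empty boundary. By Theorem \ref{flat theorem} the free category is not locally countable.
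\end{proof}

\begin{remark}
The failure is already visible for knots, where $n=1$, $k=2$ and $G=SO_2$. Invariance says that each rotation of the normal plane fixes the generator. It does not say that a path of rotations induces the identity morphism. So in the free category a closed strand remembers the total angle through which its framing has turned. Homotopy invariance with respect to $BG$ is what removes this parameter.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, \emph{The Tangle Hypothesis: dimension 1}, arXiv:2410.23965.

\bibitem{BD} J. Baez and J. Dolan, \emph{Higher-dimensional algebra and topological quantum field theory}, J. Math. Phys. \textbf{36} (1995), 6073--6105.

\bibitem{BL} J. Baez and L. Langford, \emph{Higher-dimensional algebra IV: 2-tangles}, Adv. Math. \textbf{180} (2003), 705--764.

\bibitem{BRS} S. Buoncristiano, C. Rourke and B. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Series 18, Cambridge University Press, 1976.

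\bibitem{Lurie} J. Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working mathematician}, second edition, Springer, 1998.

\bibitem{MW} S. Morrison and K. Walker, \emph{Blob homology}, Geom. Topol. \textbf{16} (2012), 1481--1607.

\bibitem{Segal} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem{Shum} M. C. Shum, \emph{Tortile tensor categories}, J. Pure Appl. Algebra \textbf{93} (1994), 57--110.

\bibitem{Smyth} C. Smyth, \emph{Transversal homotopy theory of Whitney stratified manifolds}, PhD thesis, University of Liverpool, 2012.

\bibitem{SW} C. Smyth and J. Woolf, \emph{Whitney categories and the Tangle Hypothesis}, arXiv:1108.3724.

\bibitem{Woolf} J. Woolf, \emph{Transversal homotopy theory}, Theory Appl. Categ. \textbf{24} (2010), 148--178.

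\end{thebibliography}

\end{document}
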